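\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\I}{\operatorname{Im}}
\newcommand{\R}{\operatorname{Re}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title{A short proof of the viscous instability of symmetric shear flows in a channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Grenier, Guo and Nguyen that analytic symmetric shear flows in a channel are spectrally unstable at large Reynolds number $R$, for wave numbers $\alpha$ between the marginal curves $\alpha\approx R^{-1/7}$ and $\alpha\approx R^{-1/11}$. The Orr--Sommerfeld equation is studied on a complex polygonal line that avoids the critical layers. There, two elementary a priori estimates and one integration by parts give the dispersion relation. No Green function, Langer transformation or iteration is needed. The proof identifies the constants in both marginal curves. It gives the growth rate $(\alpha R)^{-1/2}$ for all profiles outside an explicit degenerate class, for which we show that this rate needs an additional term.
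\end{abstract}

\tableofcontents

\section{Introduction}

A parallel flow in a channel can be stable for the Euler equations and yet unstable for the Navier--Stokes equations at every large Reynolds number. Plane Poiseuille flow is the standard example. Grenier, Guo and Nguyen \cite{GGN} established this viscous instability for analytic symmetric profiles. The purpose of this paper is to give a short, self-contained proof of their theorem.

Let $U$ be real analytic on $[0,2]$, with $U(2-z)=U(z)$ and $U'(0)>0$. The equations linearized at $u_0=(U(z),0)$, for $(y,z)\in\mathbb R\times[0,2]$, are
\begin{equation}\label{NS}
v_t+u_0\cdot\nabla v+v\cdot\nabla u_0+\nabla p=R^{-1}\Delta v,\qquad
\nabla\cdot v=0,\qquad v|_{z=0,2}=0 .
\end{equation}
A Galilean transformation and a change of time scale replace $U$ by $(U-U(0))/U'(0)$ and $R$ by $U'(0)R$. We therefore assume
\[
U(0)=0,\qquad U'(0)=1 .
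\]

\medskip
\noindent{\bf Formal theory.} Heisenberg, Tollmien and Lin predicted by asymptotic expansions that \eqref{NS} has growing solutions proportional to $e^{i\alpha(y-ct)}$, for $\alpha$ between two marginal curves $A_{1c}R^{-1/7}$ and $A_{2c}R^{-1/11}$; see \cite{Lin,DR}. The main difficulty is the critical layer, where $U=c$ and the inviscid solutions are singular.

\medskip
\noindent{\bf Rigorous results.} In \cite{GGN}, four solutions of the Orr--Sommerfeld equation are built by alternately inverting a Rayleigh operator and an Airy operator, using pointwise bounds on their Green functions. Refinements of this iteration were used by Chen, Wu and Zhang \cite{CWZ} to reach the neutral curve of boundary layers, and by Li, Wang and Zhang \cite{LWZ} to prove existence and uniqueness of both neutral branches of Poiseuille flow. Bian, Dai and Grenier \cite{BDG} give a streamlined presentation of the dispersion relation. Almog and Helffer \cite{AH} prove stability outside the band for a class of symmetric flows.

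\medskip
To state the result, let $z_1$ be the first multiple zero of $U$ in $(0,1)$, or $z_1=1$ if there is none. Set
\[
H=\int_0^{z_1}U^2\,dz,\qquad
\Lambda=\sum_{0\le s<z_1,\ U(s)=0}\frac{U''(s)}{|U'(s)|^3}\Big(\int_s^{z_1}U^2\,dz\Big)^2 .
\]
If $U>0$ on $(0,1]$, then $z_1=1$ and $\Lambda=U''(0)H^2$. We call $U$ \emph{exceptional} if $z_1<1$ and $z_1$ is not a local maximum of $U$. The critical constants are
\[
A_{1c}=\Big(\frac{a_c}{H}\Big)^{3/7},\qquad
A_{2c}=\begin{cases}(2\pi^2H\Lambda^2)^{-1/11}&\text{if $\Lambda<0$ and $U$ is not exceptional},\\ \infty&\text{otherwise},\end{cases}
\]
where $a_c\in(0,\infty)$ is a universal number, defined from the Airy function in Lemma \ref{lem-ac}.

\begin{theorem}\label{main}
Let $U$ be any profile as above, and fix $A_1>A_{1c}$ and $0<A_2<A_{2c}$. There is $R_c$ such that, whenever $R\ge R_c$ and
\begin{equation}\label{band}
A_1R^{-1/7}\le\alpha\le A_2R^{-1/11},
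\end{equation}
problem \eqref{NS} has a nonzero solution $e^{i\alpha(y-ct)}(\hat v(z),\hat p(z))$ with $\I c>0$ and $|c|\approx\alpha^2$. Its horizontal velocity is odd about $z=1$ and its vertical velocity is even. If $U$ is not exceptional, then
\begin{equation}\label{rate}
\alpha\I c\approx(\alpha R)^{-1/2}.
\end{equation}
If $U$ is exceptional and $m$ is the order of its zero at $z_1$, then
\begin{equation}\label{rate2}
\alpha\I c\approx(\alpha R)^{-1/2}+\alpha^{5-2/m}.
\end{equation}
\end{theorem}

This is Theorem 1.1 of \cite{GGN}, made precise in two respects.

First, $\I c$ vanishes on a marginal curve, so a uniform bound \eqref{rate} requires a margin at the ends of the band. Our margin is arbitrarily small, and the constants are optimal for these modes (Remark \ref{rem-sharp}). Letting $A_j$ tend slowly to $A_{jc}$ gives instability from $(A_{1c}+o(1))R^{-1/7}$ to $(A_{2c}-o(1))R^{-1/11}$. For Poiseuille flow $1-(z-1)^2$, in the original variables, the upper curve is Lin's $R^{1/3}\simeq8.44\,\alpha^{-11/3}$.

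Second, \eqref{rate} is stated in \cite{GGN} for every profile. The argument there tacitly assumes that $U-c$ vanishes only near the wall, for instance when Langer's change of variable is inverted. For exceptional profiles \eqref{rate} does not hold throughout the band. Take $U=\frac1{18}z(2-z)(1-4(1-z)^2)^2$ and $\alpha=R^{-1/10}$. Then the mode grows at the rate $\alpha^4\gg(\alpha R)^{-1/2}$, and by Section \ref{sec-upper} it is the only unstable mode of this parity with $|c|\approx\alpha^2$. We make no claim about eigenvalues outside that range.

Our proof replaces $[0,1]$ by a complex path that passes each critical point on the side prescribed by Lin's rule \cite[Chapter 8]{Lin}. J\'ez\'equel and Wang \cite{JW}, whose work is the closest in method, used such deformations to study the inviscid limit for fixed $\alpha$ and for $c$ near a regular value of $U$ that is not a boundary value. As they point out, the modes of \cite{GGN} are outside their scope. Here $c$ tends to the boundary value $U(0)$, and the path has to leave the wall at an angle. Several other ingredients are classical \cite{Lin,DR}: the unknown $\phi/(U-c)$ of Heisenberg's long wave expansion, Tollmien's jump relation for the Reynolds stress, and the Tietjens function, of which our $\Psi$ is a variant. The splitting in Lemma \ref{lem-max} is that of Liouville--Green theory \cite[Chapter 6]{Olver}.

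\medskip
\noindent{\bf Notation.} We write $f\lesssim g$ or $f=O(g)$ for $|f|\le Cg$, and $f\approx g$ for $g/C\le f\le Cg$. Constants may depend on $U$, $A_1$, $A_2$ and the number $K$ in \eqref{region}. The Reynolds number is always large, and $o(1)$ refers to $R\to\infty$. The norm $\|\cdot\|$ is the supremum on the contour $\Gamma$ defined below. Until Section \ref{sec-disp}, $A_1$ and $A_2$ in \eqref{band} are arbitrary positive numbers.

\section{Strategy of proof}

\subsection{Equations}

Let $\epsilon=1/(i\alpha R)$ and $\omega=\phi''-\alpha^2\phi$. The Orr--Sommerfeld equation is
\[
\epsilon(\omega''-\alpha^2\omega)=(U-c)\omega-U''\phi .
\]
Its solutions are holomorphic in a fixed complex neighborhood of $[0,1]$. We call a solution \emph{even} if $\phi'(1)=\phi'''(1)=0$; it then extends to $[0,2]$ with $\phi(2-z)=\phi(z)$. If also $\phi(0)=\phi'(0)=0$, direct substitution shows that
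\[
\hat v=(\phi',-i\alpha\phi),\qquad \hat p=U'\phi-(U-c)\phi'+\epsilon\omega'
\]
gives a solution of \eqref{NS} with the required parities. When such a $\phi\ne0$ exists, we call $c$ an \emph{even eigenvalue}.

We use two lengths,
\[
\delta=(\alpha R)^{-1/3},\qquad \ell=\alpha^{-1}(\alpha R)^{-1/2},\qquad\text{so that}\quad |\epsilon|=\delta^3=\alpha^2\ell^2 .
\]
By \eqref{band}, $\alpha^4\lesssim\ell\lesssim\alpha^2$ and $\delta\lesssim\alpha^2$. The estimate \eqref{rate} reads $\I c\approx\ell$.

From now on $c$ stands for $c-\epsilon\alpha^2$. This shift has size $\alpha/R=o(\ell)$, so it does not affect the conclusions. Put
\[
V=U-c,\qquad g=\phi/V,\qquad E=\epsilon\omega',\qquad P=V\phi'-U'\phi-E .
\]
Every even solution satisfies
\begin{gather}
\epsilon\omega''-V\omega=-U''Vg,\qquad \omega'(1)=0,\label{airy}\\
V^2g'=P+E,\qquad P'=\alpha^2V^2g,\qquad P(1)=0.\label{ray}
\end{gather}
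Indeed, \eqref{airy} is the Orr--Sommerfeld equation, and $P'=V\phi''-U''\phi-\epsilon\omega''=\alpha^2V\phi$. The conditions at the wall become
\begin{equation}\label{wall}
P(0)+E(0)=0,\qquad g(0)=0 .
\end{equation}
We look for $c$ in the region
\begin{equation}\label{region}
\cC=\{K^{-1}\alpha^2<|c|<K\alpha^2,\ \I c>-\eta|c|\},
\end{equation}
where $K>1$ is arbitrary and $\eta>0$ is given by Lemma \ref{lem-contour}.

\subsection{Outline}

The system \eqref{ray} is Rayleigh's equation with a source $E$. In Section \ref{sec-ray} we bound $(g,P)$ in terms of $P(0)$ and $E$. In Section \ref{sec-airy} a maximum principle for \eqref{airy} shows that $E$ is an explicit wall layer, up to a small error controlled by $g$. In Section \ref{sec-orr} these two bounds show that exactly one even solution has $P(0)=-E(0)=1$, and an integration by parts computes its value $g(0)$. The equation $g(0)=0$ is solved in Section \ref{sec-disp}.

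\subsection{The contour}

Let $S$ be the finite set consisting of $0$ and the zeros of $U'$ in $(0,1]$. Note that $1\in S$. For $x\in[0,1]$ let $d(x)=\operatorname{dist}(x,S)$ and $\sigma(x)=\operatorname{sgn}U'(x)$. The contour $\Gamma$ is the polygonal line from $0$ to $1$ given by
\[
\gamma(x)=x-i\theta\sigma(x)d(x).
\]
It bounds a finite number of triangles with the real axis. For $z\in\Gamma$ we always write $x=\R z$.

By comparing orders of vanishing at the points of $S$, we have $d(x)|U''(z)|\lesssim|U'(x)|$ for $|z-x|\le\theta d(x)$, uniformly for small $\theta$. By Taylor's formula we can thus fix $\theta\le1/20$ so that
\begin{equation}\label{taylor}
\big|U(x-i\sigma(x)r)-U(x)+ir|U'(x)|\big|\le\tfrac12r|U'(x)|,\qquad 0\le r\le\theta d(x).
\end{equation}

Let $0=z_0<z_1<\dots<z_N=1$, where $z_1,\dots,z_{N-1}$ are the multiple zeros of $U$ in $(0,1)$. Let $m_j$ be the order of vanishing of $U$ at $z_j$. Thus $m_0=1$, and $m_j\ge2$ for $j\ge1$, except that $m_N=0$ if $U(1)\ne0$. Let $\Gamma_j$ be the part of $\Gamma$ from $z_j$ to $z_{j+1}$. The point $w_j=\gamma(\frac12(z_j+z_{j+1}))$ cuts it into two \emph{half-arcs}. For Poiseuille flow and most other profiles $N=1$, and everything said below about $0<j<N$ is void.

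\begin{lemma}\label{lem-contour}
There is $\eta>0$ such that the following hold for $c\in\cC$.
\begin{enumerate}
\item[(i)] On the half-arcs ending at $z_j$, we have $|V|\approx\alpha^2+|x-z_j|^{m_j}$.
\item[(ii)] On $\Gamma$, we have $-\pi-\frac19\le\arg V\le\frac19$. The principal root $k=(V/\epsilon)^{1/2}$ satisfies $\R(k\gamma')\ge\frac12|k\gamma'|\gtrsim1/\ell$.
\item[(iii)] On $\Gamma_\infty=\Gamma\cup[1,\infty)$, we have $|z-c|\approx\alpha^2+x$, and (ii) holds with $z-c$ in place of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{taylor}, $\I U\le-\frac12\theta d(x)|U'(x)|$ on $\Gamma$. Hence $U$ vanishes on $\Gamma$ only at the points $z_j$ with $m_j\ge1$, and near these $-\I U\approx|U|\approx|x-z_j|^{m_j}$. There the inequalities $|V|\ge-\I U-\eta|c|$ and $|V|\ge|c|-|U|$ give $|V|\approx|U|+|c|$ for small $\eta$. Elsewhere this is clear, since $c\to0$. This proves (i).

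After reducing $\eta$, we get $\I V\le\eta|c|\le|V|/10$, which gives the bound on $\arg V$. Then $|\arg(k\gamma')|\le\frac\pi4+\frac1{18}+\frac1{20}<\frac\pi3$, and $|k|\gtrsim\alpha|\epsilon|^{-1/2}=1/\ell$. For (iii), argue in the same way near $0$, where $\I z=-\theta x$, and use $|\I z|\le x/20$ elsewhere.
\end{proof}

\section{Rayleigh equation}\label{sec-ray}

In this section we prove the following two propositions.

\begin{proposition}\label{prop-ray}
Let $c\in\cC$, and let $(g,P)$ solve \eqref{ray} on $\Gamma$ with a continuous source $E$. Then
\[
\|P\|+\alpha^2\big\|U''|V|^{1/2}g\big\|\lesssim|P(0)|+\|E\| .
\]
\end{proposition}

In particular, when $E=0$ a nonzero solution has $P(0)\neq0$. So there is a unique inviscid solution $(g_0,P_0)$ with $P_0(0)=1$.

\begin{proposition}\label{prop-inv}
For $c\in\cC$, the inviscid solution satisfies
\begin{gather}
\int_\Gamma\Big|\frac{P_0}{V^2}\Big||dz|\lesssim\alpha^{-2},\qquad
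\frac{P_0}{V^2}=\frac1{(z-c)^2}+O\Big(\frac1{\alpha^2+x}\Big)\ \text{ between $0$ and $w_0$},\label{P0}\\
g_0(0)=\frac1c-\frac1{H\alpha^2}+O(\alpha^{-1}).\label{g0}
\end{gather}
If $c$ is real and positive, then
\begin{equation}\label{img0}
\I g_0(0)=\pi\Lambda H^{-2}+\Theta+o(1),
\end{equation}
where $\Theta\approx\alpha^{-2/m_1}$ if $U$ is exceptional, and $\Theta=0$ otherwise.
\end{proposition}

\subsection{The a priori estimate}

\begin{proof}[Proof of Proposition \ref{prop-ray}]
Let $Q=\|P\|+\|E\|$ and $b_j=\alpha^2g(w_j)$. On $\Gamma_j$ we have
\[
|g(z)-g(w_j)|\le Q\,I(z),\qquad I(z)=\int_{w_j}^z|V|^{-2}|dz| .
\]
Consider a half-arc ending at a zero of order $m\ge1$. Lemma \ref{lem-contour}(i) gives $I\lesssim|V|^{-2+1/m}$, and $|U''|\lesssim|V|^{1-2/m}$ if $m\ge2$. If $m=0$, then $I\lesssim1$. In all cases
\begin{equation}\label{Ibound}
|V|^2I\lesssim1,\qquad |U''||V|^{1/2}I\lesssim|V|^{-1}\lesssim\alpha^{-2}.
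\end{equation}
Consequently
\begin{equation}\label{Pprime}
P'=b_jV^2+O(\alpha^2Q)\qquad\text{on }\Gamma_j .
\end{equation}
Integrating over $\Gamma_j$, we obtain
\begin{equation}\label{bj}
P(z_{j+1})-P(z_j)=b_j\Big(\int_{z_j}^{z_{j+1}}U^2\,dz+O(\alpha^2)\Big)+O(\alpha^2Q).
\end{equation}
So $|b_j|\lesssim|P(z_j)|+|P(z_{j+1})|+\alpha^2Q\lesssim Q$. With \eqref{Ibound} and \eqref{Pprime}, this yields
\begin{equation}\label{Pnorm}
\alpha^2\big\|U''|V|^{1/2}g\big\|\lesssim Q,\qquad \|P\|\lesssim\max_j|P(z_j)|+\alpha^2Q,
\end{equation}
and, on the half-arcs ending at $z_j$,
\begin{equation}\label{Plocal}
|P-P(z_j)|\lesssim Q\,(\alpha^2+|V|^2)\,|x-z_j| .
\end{equation}
If $N=1$, the proposition follows from \eqref{Pnorm} and $P(1)=0$.

It remains to bound $P(z_j)$ for $0<j<N$. Write $m=m_j$ and $F_j=\int_{w_{j-1}}^{w_j}V^{-2}dz$. We claim that
\begin{equation}\label{Fj}
|F_j|\approx\int_{w_{j-1}}^{w_j}|V|^{-2}|dz|\approx\alpha^{-4+2/m}.
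\end{equation}
The second relation follows from Lemma \ref{lem-contour}(i). For the first, let $\lambda(z-z_j)^m$ be the leading term of $U$, and rescale $z-z_j$ by $|c|^{1/m}$. By dominated convergence, $F_j$ equals, up to $o(|c|^{-2+1/m})$, the integral of $(\lambda(z-z_j)^m-c)^{-2}$ over the two rays that prolong the sides of $\Gamma$ at $z_j$. For $\I c>0$, \eqref{taylor} allows us to turn these rays back to the real axis. Each ray then contributes a fixed positive multiple of $(\pm c)^{-2+1/m}$, that is, of $c^{-2+1/m}$ or of $e^{-i\pi/m}c^{-2+1/m}$. This remains true in $\cC$ by analytic continuation. As $m\ge2$, the two contributions cannot cancel, and \eqref{Fj} follows.

Now integrate $g'=(P+E)/V^2$ from $w_{j-1}$ to $w_j$. By \eqref{Plocal} and \eqref{Fj},
\begin{equation}\label{Pzj}
P(z_j)=\frac{b_j-b_{j-1}}{\alpha^2F_j}+O(\alpha^2Q+\|E\|),\qquad \frac1{\alpha^2|F_j|}\approx\alpha^{2-2/m}\le\alpha .
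\end{equation}
Thus $|P(z_j)|\lesssim\alpha Q+\|E\|$. By \eqref{Pnorm}, $Q\lesssim|P(0)|+\|E\|+\alpha Q$, and the last term is absorbed.
\end{proof}

\subsection{The inviscid solution}

\begin{proof}[Proof of Proposition \ref{prop-inv}]
We use the preceding formulas with $E=0$ and $Q\approx1$. By \eqref{Pzj}, $P_0(z_j)=O(\alpha)$ for $j\ge1$. So \eqref{bj} gives
\begin{equation}\label{b0}
b_0=-1/H+O(\alpha),\qquad b_j=O(\alpha)\quad(j\ge1).
\end{equation}
Inserting this in \eqref{Pzj}, we find
\begin{equation}\label{P0zj}
|P_0(z_1)|\approx\alpha^{2-2/m_1}\ \text{ if }N\ge2,\qquad P_0(z_j)=O(\alpha^2)\ \text{ if $j\ge2$ or $j=N$}.
\end{equation}
The first bound in \eqref{P0} follows from \eqref{Plocal}, \eqref{Fj} and \eqref{P0zj}. The second follows from \eqref{Plocal} and $V=z-c+O(x^2)$. Then $g_0(0)=b_0\alpha^{-2}-\int_0^{w_0}P_0V^{-2}dz$ gives \eqref{g0}.

Now let $c>0$. By \eqref{taylor}, the zeros of $V$ in the closed triangles are real. They lie outside $S$, because $c$ is small and nonzero, so they are simple. Continue $(g_0,P_0)$ through the triangles to the rest of $[0,1]$. Between consecutive zeros,
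\[
(g_0\overline{P_0})'=|P_0|^2V^{-2}+\alpha^2V^2|g_0|^2
\]
is real, so $\I(g_0\overline{P_0})$ is constant.

Let $z_c$ be a zero of $V$. The function $\phi_0=Vg_0$ solves $V(\phi_0''-\alpha^2\phi_0)=U''\phi_0$. This equation has a regular singular point at $z_c$, with exponents $0$ and $1$, so $\phi_0$ is bounded there. Hence
\[
P_0=P_0(z_c)+O(|z-z_c|^2),\qquad g_0'=P_0(z_c)V^{-2}+O(1)
\]
as $z\to z_c$ for fixed parameters. The residue of $V^{-2}$ at $z_c$ is $-U''/U'^3$. Integrating over a shrinking half-circle on the side of $\Gamma$, we see that $\I(g_0\overline{P_0})$ jumps by $-\pi|P_0|^2U''/|U'|^3$ across $z_c$. Since $P_0(0)=1$ and $P_0(1)=0$, this proves Tollmien's relation
\begin{equation}\label{tollmien}
\I g_0(0)=\pi\sum_{U(z_c)=c}|P_0(z_c)|^2\frac{U''(z_c)}{|U'(z_c)|^3}.
\end{equation}

To evaluate $P_0(z_c)$, we go from $\gamma(z_c)$ to $z_c$ along the vertical segment. On it $|V|\approx|U'(z_c)||z-z_c|$ by \eqref{taylor}, so the bound $|V|^2I\lesssim1$ persists. Thus \eqref{Pprime} holds on the segment, with $Q$ increased by the supremum of $|P_0|$ there. Integrating \eqref{Pprime} shows that this supremum is $O(1)$, and then that
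\[
P_0(z_c)=P_0(z_i)+b_j\int_{z_i}^{z_c}V^2dz+O(\alpha^2)\qquad\text{for } z_j<z_c<z_{j+1},\ i\in\{j,j+1\}.
\]
Each $z_c$ is within $o(1)$ of a zero of $U$, and we use \eqref{b0} and \eqref{P0zj} in the two possible cases.

Near a simple zero $s$ of $U$ there is exactly one $z_c$. If $s<z_1$, then $P_0(z_c)=H^{-1}\int_s^{z_1}U^2dz+o(1)$. If $s>z_1$, then $P_0(z_c)=o(1)$. These terms of \eqref{tollmien} add up to $\pi\Lambda H^{-2}+o(1)$.

Near a multiple zero $z_j$ we have $P_0(z_c)=P_0(z_j)+O(\alpha^2)$. Since $U(z_c)=c>0$, the weight $U''/|U'|^3$ is positive and $\approx\alpha^{-4+2/m_j}$. The term is therefore $o(1)$, unless $j=1<N$, in which case it is $\approx\alpha^{-2/m_1}$. Zeros of this last kind exist exactly when $U$ is exceptional. This proves \eqref{img0}.
\end{proof}

\section{Airy equation}\label{sec-airy}

Let $\epsilon^{1/3}=\delta e^{-i\pi/6}$, $Z=\epsilon^{-1/3}(z-c)$ and $Z_0=-\epsilon^{-1/3}c$. The wall layer is
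\[
\omega_b(z)=\frac{\Ai(Z)}{\epsilon^{2/3}\Ai'(Z_0)},\qquad B(z)=\epsilon\omega_b'(z)=\frac{\Ai'(Z)}{\Ai'(Z_0)} .
\]
It satisfies $\epsilon\omega_b''=(z-c)\omega_b$ and $B(0)=1$. The aim of this section is the following estimate.

\begin{proposition}\label{prop-airy}
Let $c\in\cC$. If $\epsilon\omega''-V\omega=f$ on $\Gamma$ and $\omega'(1)=0$, then $E=\epsilon\omega'$ satisfies
\[
\|E-E(0)B\|\lesssim\|f/k\|+\ell\,|E(0)| .
\]
\end{proposition}

\subsection{Airy functions}

We use two standard facts \cite[\S\S9.7, 9.9]{DLMF}. The zeros of $\Ai$ and $\Ai'$ are real and negative. For $|\arg Z|\le9\pi/10$ and $|Z|\to\infty$, with $\xi=\frac23Z^{3/2}$,
\begin{equation}\label{asy}
\Ai(Z)=\frac{e^{-\xi}}{2\sqrt\pi Z^{1/4}}\big(1+O(|\xi|^{-1})\big),\qquad
\Ai'(Z)=-\frac{Z^{1/4}e^{-\xi}}{2\sqrt\pi}\big(1+O(|\xi|^{-1})\big).
\end{equation}
Define
\[
\Psi(\zeta)=\frac{e^{i\pi/6}}{\Ai'(Y)}\int_Y^{+\infty}\Ai(w)\,dw,\qquad Y=-e^{i\pi/6}\zeta .
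\]
This function is meromorphic, and its poles lie on the open ray $\arg\zeta=-\pi/6$.

\begin{lemma}\label{lem-layer}
For $c\in\cC$ and some constant $\kappa>0$,
\begin{gather}
|B|+\alpha^2\ell|\omega_b|\lesssim e^{-\kappa x/\ell}\quad\text{on }\Gamma_\infty,\label{decay}\\
\int_{\Gamma_\infty}\frac{B\,dz}{(z-c)^2}=\frac1\delta\Psi\Big(\frac c\delta\Big)-\frac1c .\label{Bint}
\end{gather}
Moreover, as $|\zeta|\to\infty$ with $-\frac19\le\arg\zeta\le\pi+\frac19$,
\begin{equation}\label{Psi}
\Psi(\zeta)=\zeta^{-1}+e^{i\pi/4}\zeta^{-5/2}+O(|\zeta|^{-4}).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem-contour}(iii), $|\arg Z|\le9\pi/10$ and $|Z|\gtrsim1$ on $\Gamma_\infty$. Hence $|\Ai(Z)|\approx|Z|^{-1/4}|e^{-\xi}|$ and $|\Ai'(Z)|\approx|Z|^{1/4}|e^{-\xi}|$. Since $d\xi/dz=((z-c)/\epsilon)^{1/2}$, the same lemma gives $d\R\xi/dx\gtrsim1/\ell$. Also $1\lesssim|Z/Z_0|\lesssim1+x/\ell$ and $|\epsilon|^{2/3}|Z_0|^{1/2}\approx\alpha^2\ell$. This proves \eqref{decay}.

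As $B'=(z-c)\omega_b$, an integration by parts turns the left side of \eqref{Bint} into $-1/c+\int_{\Gamma_\infty}\omega_b\,dz$, which is the right side.

Finally, $\Ai''(w)=w\Ai(w)$ gives
\[
\int_Y^{+\infty}\Ai(w)\,dw=-\frac{\Ai'(Y)}Y-\frac{\Ai(Y)}{Y^2}+2\int_Y^{+\infty}\frac{\Ai(w)}{w^3}\,dw .
\]
On the horizontal half-line from $Y$ we have $|w|\gtrsim|Y|$ and $\R w^{1/2}\gtrsim|Y|^{1/2}$. By \eqref{asy}, the last integral is $O(|Y|^{-4}|\Ai'(Y)|)$. Thus $e^{-i\pi/6}\Psi=-Y^{-1}+Y^{-5/2}+O(|Y|^{-4})$ with $Y=e^{-5i\pi/6}\zeta$, which is \eqref{Psi}.
\end{proof}

\subsection{A maximum principle}

\begin{lemma}\label{lem-max}
There is a constant $M$ with the following property. If $c\in\cC$, $\epsilon u''-Vu=f$ on $\Gamma$, and $u'=ku$ at the point $\gamma(M\ell)$, then
\[
\|\epsilon u'\|\lesssim\|f/k\|+|\epsilon u'(1)| .
\]
\end{lemma}

\begin{proof}
The functions $u_\pm=\epsilon(u'\pm ku)$ satisfy $u_++u_-=2\epsilon u'$ and
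\begin{equation}\label{upm}
u_\pm'=\pm ku_\pm+f\pm\frac{U'}{4V}(u_+-u_-).
\end{equation}
We first fix $M$ so that
\[
\Big|\frac{U'}{kV}\Big|=\frac{\alpha\ell\,|U'|}{|V|^{3/2}}\le\frac12\qquad\text{for }x\ge M\ell .
\]
On the first half-arc this holds for large $M$, since $|V|^{3/2}\gtrsim\alpha x$. On the others $|U'|\lesssim|V|^{1/2}$, so the ratio is $O(\ell/\alpha)=o(1)$.

Let $n$ be the maximum of $|u_+|$ and $|u_-|$ over $x\ge M\ell$, and let $L=n/2+2\|f/k\|$. For these $x$, the last two terms of \eqref{upm} have a sum of modulus at most $|k|L/2$. By Lemma \ref{lem-contour}(ii), almost everywhere,
\[
\frac{d|u_-|}{dx}\le-\frac{|k\gamma'|}2(|u_-|-L),\qquad
\frac{d|u_+|}{dx}\ge\frac{|k\gamma'|}2(|u_+|-L).
\]
Since $u_-=0$ at $x=M\ell$, the first inequality gives $|u_-|\le L$. The second, read backwards from $x=1$, gives $|u_+|\le\max(L,|u_+(1)|)\le L+2|\epsilon u'(1)|$. Hence
\[
n\le4\|f/k\|+4|\epsilon u'(1)| .
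\]
For $0\le x\le M\ell$, both $k$ and $U'/V$ are $O(1/\ell)$. Gronwall's lemma applied to \eqref{upm} extends the bound to this interval.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-airy}]
We have $\epsilon\omega_b''-V\omega_b=(z-U)\omega_b$ and $z-U=O(x^2)$. By \eqref{decay},
\[
\|(z-U)\omega_b/k\|+|B(1)|\lesssim\ell^2/\alpha^2\lesssim\ell .
\]
It follows that $\omega_b'\ne k\omega_b$ at $\gamma(M\ell)$, since otherwise Lemma \ref{lem-max} would give $1=B(0)\lesssim\ell$. So we can choose $\beta\in\mathbb C$ such that the lemma applies to $u=\omega-\beta\omega_b$. It gives
\[
\|E-\beta B\|\lesssim\|f/k\|+\ell|\beta| .
\]
At $z=0$ this is a bound for $|E(0)-\beta|$. We may therefore replace $\beta$ by $E(0)$ on both sides.
\end{proof}

\section{Construction of the Orr mode}\label{sec-orr}

We now combine the two estimates. Set
\[
c_0=H\alpha^2,\qquad a=c_0/\delta=H(\alpha^7R)^{1/3}.
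\]

\begin{proposition}\label{prop-orr}
For $c\in\cC$ there is a unique even solution with $P(0)=1$ and $E(0)=-1$. The function $D(c)=c_0\,g(0)$ is holomorphic in $\cC$, its zeros are exactly the even eigenvalues in $\cC$, and
\begin{equation}\label{D1}
D(c)=a\Psi(c/\delta)+c_0\big(g_0(0)-1/c\big)+O(\ell/\alpha).
\end{equation}
In particular,
\begin{equation}\label{D2}
D(c)=a\Psi(c/\delta)-1+O(\alpha).
\end{equation}
\end{proposition}

\begin{proof}
Take any even solution. The source $f=-U''Vg$ in \eqref{airy} has $|f/k|=\alpha\ell\,|U''||V|^{1/2}|g|$. Propositions \ref{prop-airy} and \ref{prop-ray} give
\[
\|E-E(0)B\|\lesssim(\ell/\alpha)\big(|P(0)|+\|E\|\big).
\]
Since $\ell/\alpha\lesssim\alpha$ and $\|B\|\lesssim1$, we deduce
\begin{equation}\label{Elayer}
\|E-E(0)B\|\lesssim(\ell/\alpha)\big(|P(0)|+|E(0)|\big).
\end{equation}
If $P(0)=E(0)=0$, then $E=0$, so $P=0$ by Proposition \ref{prop-ray}, and so $g=0$. The even solutions form a two-dimensional space, with a basis that is entire in $c$. We have just shown that $\phi\mapsto(P(0),E(0))$ is injective on it. Existence, uniqueness and holomorphy follow by Cramer's rule. By \eqref{wall}, every even eigenfunction is a multiple of this solution, and $c$ is an even eigenvalue exactly when $g(0)=0$.

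To compute $g(0)$, note that \eqref{ray} gives $(P_0g-Pg_0)'=P_0E/V^2$. Integrating over $\Gamma$, and using \eqref{Elayer} and \eqref{P0}, we get
\[
g(0)=g_0(0)-\int_\Gamma\frac{P_0E}{V^2}\,dz=g_0(0)+\int_\Gamma\frac{P_0B}{V^2}\,dz+O(\ell/\alpha^3).
\]
By \eqref{P0} and \eqref{decay}, the last integral differs from the one in \eqref{Bint} by $O(\ell/\alpha^2)$; the parts beyond $w_0$ are exponentially small in $1/\ell$. This proves \eqref{D1}, and \eqref{D2} follows from \eqref{g0}.
\end{proof}

\section{Study of the dispersion relation}\label{sec-disp}

It is enough to consider sequences $(\alpha,R)$ in the band \eqref{band} along which $R\to\infty$ and $a$ has a limit, finite or infinite. We treat the two cases in turn.

\subsection{Lower branch: $\alpha\approx R^{-1/7}$}\label{sec-lower}

\begin{lemma}\label{lem-ac}
Let $a_c$ be the supremum of the numbers $a>0$ for which $a\Psi(\zeta)=1$ has no root with $\I\zeta>0$. Then $0<a_c<\infty$.
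\end{lemma}

\begin{proof}
By \eqref{Psi}, $\Psi$ is bounded on the closed upper half-plane. So there is no root for small $a$. For large $a$, let $\zeta_a=a+e^{i\pi/4}a^{-1/2}$. The disc $|\zeta-\zeta_a|\le\frac12a^{-1/2}$ lies in the upper half-plane. On it, \eqref{Psi} gives
\[
a\Psi(\zeta)-1=(\zeta_a-\zeta)/a+O(a^{-3}),
\]
so it contains a root by Rouch\'e's theorem.
\end{proof}

Suppose that $a\to a_\infty<\infty$. As $A_1>A_{1c}$, we have $a_\infty\ge HA_1^{7/3}>a_c$. So $a_\infty\Psi-1$ has a zero $\zeta_\infty$ with $\I\zeta_\infty>0$. Here $\delta\approx\alpha^2\approx\ell$, and for a suitable $K$ the region $\cC$ contains $\delta\zeta$ for all $\zeta$ near $\zeta_\infty$. By \eqref{D2}, $D(\delta\zeta)\to a_\infty\Psi(\zeta)-1$ uniformly for these $\zeta$. Hurwitz's theorem gives an even eigenvalue
\begin{equation}\label{clow}
c=\delta(\zeta_\infty+o(1)),\qquad\text{with}\quad|c|\approx\alpha^2,\quad\I c\approx\ell .
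\end{equation}

\subsection{Intermediate zone and upper branch: $\alpha\gg R^{-1/7}$}\label{sec-upper}

Suppose that $a\to\infty$, and take any $K>\max(H,1/H)$. By \eqref{D2} and \eqref{Psi},
\[
D(c)=c_0/c-1+o(1)\qquad\text{uniformly in }\cC .
\]
By Rouch\'e's theorem, $D$ has exactly one zero $c$ in $\cC$, and $c=c_0(1+o(1))$. Let $c_r=\R c$. Cauchy's estimates give $D'=-(1+o(1))/c_0$ on the segment from $c_r$ to $c$. Integrating $D'$ on this segment and taking imaginary parts, we obtain
\[
\I c=(1+o(1))\,c_0\I D(c_r).
\]
We evaluate the right side by \eqref{D1}, \eqref{Psi} and \eqref{img0}. Since $c_0a^{-3/2}=\ell/\sqrt H$ and $\alpha^4\lesssim\ell$, the result is
\begin{equation}\label{cup}
\I c=(1+o(1))\Big[\frac{\ell}{\sqrt{2H}}+\pi\Lambda\alpha^4+H^2\Theta\alpha^4+o(\ell)\Big].
\end{equation}
The first term comes from the wall layer, and the next two from the critical points.

If $U$ is not exceptional, then $\Theta=0$. We have $\alpha^4/\ell=(\alpha^{11}R)^{1/2}\le A_2^{11/2}$. The condition $A_2<A_{2c}$ says precisely that $(2H)^{-1/2}+\pi\Lambda\tau$ is positive for $0\le\tau\le A_2^{11/2}$. Hence $\I c\approx\ell$.

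If $U$ is exceptional, then $\Theta\approx\alpha^{-2/m_1}\to\infty$, and $\I c\approx\ell+\alpha^{4-2/m_1}$.

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\rho=\ell+\alpha^{4-2/m_1}$ if $U$ is exceptional, and $\rho=\ell$ otherwise. In the setting of \eqref{clow} we have $\ell\approx\alpha^2$, so $\rho\approx\ell$ in both cases.

Suppose that the theorem fails. Then for each $n$ there are $R\ge n$ and $\alpha$ in the band \eqref{band} such that no even eigenvalue has both $|c|/\alpha^2$ and $\I c/\rho$ in $[1/n,n]$. Pass to a subsequence along which $a$ has a limit. Section \ref{sec-lower} or Section \ref{sec-upper} provides such an eigenvalue for all large $n$, a contradiction. Finally, $\alpha\rho$ is the right side of \eqref{rate} or \eqref{rate2}.
\end{proof}

\begin{remark}\label{rem-sharp}
Neither constant can be improved for modes with $|c|\approx\alpha^2$. If $\alpha=AR^{-1/11}$ with $A>A_{2c}$, then \eqref{cup} shows that the only even eigenvalue in $\cC$ is damped.

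For the lower branch, the values of $a$ for which $a\Psi=1$ has a root in the upper half-plane form an open set, so $a_c$ is not one of them. The roots for $a>a_c$ stay bounded as $a\downarrow a_c$, by \eqref{Psi}, and so they accumulate at a real root. Thus $a_c$ is the last neutral value of the limiting dispersion relation. By \eqref{D2}, when $\alpha=A_{1c}R^{-1/7}$ every even eigenvalue in $\cC$ has $\I c\le o(\ell)$. The classical computations \cite{Lin,DR} give $a_c\simeq1.00$ and find no other neutral value; we neither prove nor use this.
\end{remark}

\end{document}
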